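\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}{Condition}
\numberwithin{equation}{section}

\newcommand{\X}{\mathbb X}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\bP}{\mathbf P}
\newcommand{\bR}{\mathbf R}
\newcommand{\one}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Local competition in Markovian environment]{The survival probability of subcritical branching processes with local competition in Markovian environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

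\begin{abstract}
Let $(Z_n)_{n\geq0}$ be a branching random walk on $\Z^d$ whose reproduction law is driven by a finite Markov chain, and in which each site carries at most $N$ individuals. For $N=\infty$ the subcritical phase splits into a strong, an intermediate and a weak regime. We prove that for every finite $N$ and every $d$ there is only one regime: whenever the mean extinction time is finite, the survival probability is equivalent to a constant times an exponential, and the conditioned population has a limit law with moments of all orders. This covers oriented percolation with random layers, and we extend it to the contact process with temporal disorder. We also show how the classical regimes reappear in the decay rate as $N\to\infty$. The proof rests on a rigidity theorem for the information function of a stationary sequence.
\end{abstract}

\maketitle

\section{Introduction}

Branching processes in random environment, introduced by Smith and Wilkinson \cite{SW} and Athreya and Karlin \cite{AK}, are the basic model of a population whose members all experience the same fluctuating conditions. One of the first questions about such a population is how fast its survival probability decays. The answer is richer than for the Galton--Watson process, because survival may be due to an atypical environment as well as to atypical reproduction.

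Let us recall this answer. Denote by $e^{S_n}$ the expected size of generation $n$ given the environment, and put $k_\infty(\lambda)=\lim_n(\EE e^{\lambda S_n})^{1/n}$. Up to a constant factor, the survival probability is equivalent to
\[
n^{-1/2},\qquad k_\infty(1)^n,\qquad n^{-1/2}k_\infty(1)^n,\qquad n^{-3/2}k_\infty(\lambda)^n
\]
in the critical, strongly subcritical, intermediate subcritical and weakly subcritical cases respectively, where in the last case $\lambda\in(0,1)$ minimizes $k_\infty$. For i.i.d.\ environments this comes from the work of Kozlov \cite{Ko}, D'Souza and Hambly \cite{DH}, Geiger and Kersting \cite{GK}, Guivarc'h and Liu \cite{GL}, and Geiger, Kersting and Vatutin \cite{GKV}. For finite Markovian environments it is the theorem of Grama, Lauvergnat and Le Page \cite{GLL}, which is our starting point. Multitype versions can be found in \cite{LPP,VW}.

These results assume that individuals do not interact. It is natural to ask what remains of the classification when they compete for space. If the competition is global and strong, the process is bounded or comes down from infinity (see Leman and Pardo \cite{LP}), and the problem is essentially one of Perron--Frobenius theory. Local competition is different. The population is unbounded, it may survive forever, and generating functions no longer describe it. The standard examples are oriented percolation with random layers and the contact process with temporal disorder. They are much studied in physics \cite{Je,VBLM,VH}, while the rigorous works \cite{KSV,LV} deal with the possibility of survival.

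In a constant environment, exact subcritical asymptotics for such systems were obtained by Ferrari, Kesten and Mart\'inez \cite{FKM}, Sturm and Swart \cite{SS}, and Andjel, Ezanno, Groisman and Rolla \cite{AEGR}. We know of no such result when the environment varies randomly in time and is common to all sites. The closest work is that of Shklyaev \cite{Sh}, on a class of non-spatial chains in random environment. He obtains purely exponential asymptotics under the assumption of a strict inequality between two decay rates, and he points out that this inequality is hard to check.

Our aim is to determine the survival probability of a branching random walk $(Z_n)_{n\geq 0}$ on $\Z^d$, in a finite Markovian environment $(X_n)_{n\geq0}$, when each site can carry at most $N$ individuals. The results are as follows.
\begin{itemize}
\item Subcritical case: if $N<\infty$ and the mean extinction time is finite, then
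\[
\PP_i(Z_n\neq0,\ X_n=j)\underset{n\to\infty}{\sim}h(i)\,\pi(j)\,k_N(1)^n ,
\]
with an exponentially small relative error. There is no intermediate and no weak regime, however large $N$ is. No moment, non-lattice or smallness assumption is needed.
\item Large capacity: if the process without competition is not supercritical, then $k_N(1)$ converges to its decay rate as $N\to\infty$. On the logarithmic scale the difference is equivalent to $\pi^2\sigma^2/(8\ln^2N)$ in the critical and intermediate cases and to $\pi^2\sigma^2/(2\ln^2N)$ in the weak case. It is polynomially small in the strong case.
\item Contact process: if its rates are driven by $(X_n)_{n\geq 0}$ and its survival probability decays exponentially, then the decay is again purely exponential.
\end{itemize}

We now describe the approach. Let $q_n$ be the survival probability given the environment. The main step is to show that
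\begin{equation}\label{gap}
\lim_{n\to\infty}(\EE q_n^2)^{1/n}<\lim_{n\to\infty}(\EE q_n)^{1/n}.
\end{equation}
Once \eqref{gap} is known, the square of the population size is a Lyapunov function, and a spectral gap follows by standard arguments. In a constant environment \eqref{gap} is trivial. For a weakly subcritical branching process it is false, because survival is produced by an environment which looks critical.

To exclude this scenario, suppose that \eqref{gap} fails. We construct a stationary law $\QQ$ for the environment, different from the true one, under which the population is not subcritical and whose entropy cost is optimal. Since a population on $\Z^d$ grows at most polynomially, the log-likelihood ratio of $n$ steps can then fluctuate only by $O(\ln n)$. This uses a rare stretch argument in the spirit of the smoothing inequality of Giacomin and Toninelli \cite{GT}. Fluctuations of this size are just small enough to make the log-likelihood ratio rigid, in the sense of Kolmogorov's interpolation criterion and of Ghosh and Peres \cite{GP} (see also \cite{BDQ}). But $\QQ$ tolerates local modifications, and we prove that the true law is the only one with both properties.

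The paper is organized as follows:
\begin{itemize}
\item Section \ref{sec:results}: the model and the statements.
\item Section \ref{sec:prelim}: comparison inequalities and criteria for subcriticality.
\item Section \ref{sec:rigid}: a bound for subadditive processes and the rigidity theorem.
\item Sections \ref{sec:sub}, \ref{sec:large} and \ref{sec:contact}: proofs in the subcritical case, for large capacity and for the contact process.
\end{itemize}

Throughout, $c$ and $C$ denote positive constants whose values may change from line to line. They may depend on the model and on fixed exponents, but not on time or on the initial configuration. We write $\EE(Y;A)$ for $\EE(Y\mathbf 1_A)$ and $\|\cdot\|_2$ for the $L^2$ norm.

\section{Notations and main results}\label{sec:results}

The environment is a Markov chain $(X_n)_{n\geq0}$ on a finite set $\X$, with transition matrix $\bP$.

\begin{condition}\label{c1}
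There is $r_0\geq1$ such that $\bP^{r_0}(i,j)>0$ for all $i,j\in\X$.
\end{condition}

Let $\nu$ be the invariant probability of $\bP$. A \emph{word} is a finite sequence $w=w_1\cdots w_n$ of elements of $\X$, and $|w|=n$ is its length. It is \emph{admissible} if $\bP(w_{t-1},w_t)>0$ for $2\leq t\leq n$.

Fix $d\geq1$. A \emph{configuration} is a map $z:\Z^d\to\{0,1,2,\dots\}$ with $|z|:=\sum_xz(x)<\infty$. We write $0$ for the empty configuration and $\one$ for one individual at the origin. For each $i\in\X$ let $\xi_i$ be a random configuration. It describes the children of an individual located at the origin when the environment is $i$.

\begin{condition}\label{c2}
There is an integer $a\geq1$ such that, for each $i\in\X$, the configuration $\xi_i$ is almost surely supported in $[-a,a]^d$. Moreover $\PP(\xi_i\neq0)>0$ for each $i\in\X$.
\end{condition}

Let $\xi_i^{n,x,l}$ be independent copies of the $\xi_i$, independent of the environment. Given a capacity $N\in\{1,2,\dots,\infty\}$, define
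\begin{equation}\label{model}
Z_n(y)=\min\Big(N,\ \sum_{x\in\Z^d}\sum_{l=1}^{Z_{n-1}(x)}\xi_{X_n}^{n,x,l}(y-x)\Big),\qquad n\geq1,\ y\in\Z^d .
\end{equation}
For $N=\infty$ the total size $|Z_n|$ is the branching process of \cite{GLL}. The case $N=1$ contains oriented bond and site percolation in which the parameter of the $n$-th layer is a function of $X_n$.

We denote by $\PP_{i,z}$ the law with $X_0=i$ and $Z_0=z$. We put $\PP_i=\PP_{i,\one}$ and $\PP_\nu=\sum_i\nu(i)\PP_i$. For any word $w$ of length $n$, admissible or not, $\PP_z^w$ is the law of $(Z_t)_{t\leq n}$ started from $z$ in the fixed environment $w$. Set
\[
q(w)=\PP^w_\one(Z_n\neq0),\qquad m(w)=\EE^w_\one|Z_n|,\qquad q_n=q(X_1\cdots X_n),\qquad m_n=m(X_1\cdots X_n).
\]
Both $q$ and $m$ equal $1$ on the empty word. We shall see in Section \ref{sec:k} that for $N<\infty$ the limit
\[
k_N(\lambda)=\lim_{n\to\infty}(\EE_i\,m_n^\lambda)^{1/n},\qquad\lambda\geq0,
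\]
exists and does not depend on $i$. Let $K_N=\ln k_N$, and let $\tau=\inf\{n:Z_n=0\}$ be the extinction time.

\begin{proposition}\label{criteria}
Assume Conditions \ref{c1}--\ref{c2} and $N<\infty$. For any $i\in\X$, the following are equivalent:
\begin{enumerate}
\item $\EE_i\tau<\infty$;
\item $\EE_\nu\ln m_n<0$ for some $n\geq1$;
\item $k_N(1)<1$;
\item $\liminf_{n\to\infty}n^d\,\PP_i(Z_n\neq0)=0$.
\end{enumerate}
\end{proposition}

When these properties hold we call the process \emph{subcritical}. Property (2) is the counterpart of the classical condition $k_\infty'(0)<0$. It allows some states of the environment to be strongly supercritical, and it allows the process without competition to be supercritical.

Let $\mathbb S$ be the countable set of pairs $(i,z)$ with $i\in\X$ and $z\neq0$, configurations being identified up to translation. Here is our main result.

\begin{theorem}[Subcritical case]\label{main}
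Assume Conditions \ref{c1}--\ref{c2} and $N<\infty$, and suppose that the process is subcritical. There exist a positive function $h$ and a probability $\pi$ on $\mathbb S$ such that, for all $(i,z)\in\mathbb S$ and $j\in\X$,
\[
\PP_{i,z}(Z_n\neq0,\ X_n=j)\underset{n\to\infty}{\sim}h(i,z)\,\pi(j)\,k_N(1)^n,
\]
where $\pi(j):=\sum_{z'}\pi(j,z')>0$. More precisely, $|z|$ has moments of all orders under $\pi$, and for each integer $p\geq2$ there are $c_p,C_p>0$ such that
\begin{equation}\label{spectral}
\Big|k_N(1)^{-n}\,\EE_{i,z}\big(f(X_n,Z_n);Z_n\neq0\big)-h(i,z)\,\pi(f)\Big|\leq C_p\,e^{-c_pn}\,|z|^p
\end{equation}
for all $n\geq0$, all $(i,z)\in\mathbb S$ and all functions $f$ on $\mathbb S$ with $|f(j,z')|\leq|z'|^p$.
\end{theorem}

In particular, given survival, the law of $(X_n,Z_n)$ modulo translations converges exponentially fast to $\pi$, together with all its moments, whatever the initial state. By contrast, for $N=\infty$ the conditional mean of $|Z_n|$ tends to infinity in the intermediate and weakly subcritical cases. The reason for the difference is the following statement, which contains \eqref{gap}.

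\begin{theorem}[Strict monotonicity]\label{strict}
Under the assumptions of Theorem \ref{main}, the function $k_N$ is strictly decreasing on $[0,\infty)$.
\end{theorem}

To compare with the process without competition, put $\rho(i)=\ln\EE|\xi_i|$ and $S_n=\rho(X_1)+\dots+\rho(X_n)$. For $N=\infty$ we have $m_n=e^{S_n}$, so that $k_\infty$ is the function $k$ of \cite{GLL}. Let $K_\infty=\ln k_\infty$.

\begin{condition}\label{c3}
$\EE|\xi_i|^2<\infty$ for all $i\in\X$, and $K_\infty''>0$ on $[0,1]$.
\end{condition}

The second requirement follows from the non-lattice condition of \cite{GLL}; see Section 3.4 there.

\begin{theorem}[Large capacity]\label{large}
Assume Conditions \ref{c1}--\ref{c3} and $k_\infty'(0)\leq0$. Then the process is subcritical for every finite $N$. Let $\lambda$ be the point where $k_\infty$ attains its minimum on $[0,1]$, and let $\sigma^2=K_\infty''(\lambda)$. As $N\to\infty$:
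\begin{enumerate}
\item if $k_\infty'(0)=0$ or $k'_\infty(1)=0$, then $K_\infty(\lambda)-K_N(1)\sim\dfrac{\pi^2\sigma^2}{8\ln^2N}$;
\item if $k_\infty'(0)<0<k_\infty'(1)$, then $K_\infty(\lambda)-K_N(1)\sim\dfrac{\pi^2\sigma^2}{2\ln^2N}$;
\item if $k_\infty'(1)<0$, then $0\leq K_\infty(1)-K_N(1)\leq CN^{-c}$.
\end{enumerate}
\end{theorem}

Thus Theorem \ref{main} applies in all four cases of \cite{GLL}, and the classification survives only in the dependence of the rate on $N$. The corrections in (1) and (2) have the same form as the one found by Brunet and Derrida \cite{BD} for the speed of a front with a cutoff.

Finally, consider the nearest neighbour contact process on $\Z^d$. During the time interval $(n-1,n]$, an infected site infects each neighbour at rate $\beta(X_n)>0$ and recovers at rate $\delta(X_n)\geq0$. Let $Z_n$ be the infected set at time $n$, and define $q$, $m$ and $k$ as above.

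\begin{theorem}[Contact process]\label{contact}
Assume Condition \ref{c1}. For the contact process, properties {\rm(2)--(4)} of Proposition \ref{criteria} are equivalent. When they hold, the conclusions of Theorems \ref{main} and \ref{strict} are valid.
\end{theorem}

We do not study the critical point of the interacting process. In particular we do not show that the subcritical parameters fill the interior of the region of almost sure extinction.

\section{Preliminary results on the quenched mean}\label{sec:prelim}

In this section Conditions \ref{c1}--\ref{c2} are in force and $N<\infty$. We write $k=k_N$ and $K=K_N$.

\subsection{Comparison inequalities}

The proofs of Theorems \ref{main} and \ref{strict} use the model only through translation invariance, the inequality $k(1)<1$ and the following lemma.

\begin{lemma}\label{basic}
The following properties hold.
\begin{itemize}
\item[(P1)] For any word $w$ of length $n$ and any $z\neq0$, the variable $|Z_n|$ under $\PP_z^w$ is stochastically larger than $|Z_n|$ under $\PP^w_\one$. It is stochastically smaller than a sum of $|z|$ independent copies of the latter.
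\item[(P2)] For any word $w$ of length $n\geq1$, we have $0<q(w)\leq m(w)\leq Cn^dq(w)$, and $|Z_n|$ has moments of all orders under $\PP_\one^w$.
\item[(P3)] For any words $u,v$, possibly empty, and any $i,j\in\X$, we have $m(uiv)\leq Cm(ujv)$.
\item[(P4)] Either $q\equiv1$, or there are $i_0\in\X$ and $z_0\neq0$ such that, for every $M$,
\[
\inf_{1\leq|z|\leq M}\PP_z^{i_0}(Z_1\text{ is a translate of }z_0)>0 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
The right side of \eqref{model} is nondecreasing in $Z_{n-1}$, and $\min(N,s+s')\leq\min(N,s)+\min(N,s')$. By induction on time, in a fixed environment the process is stochastically monotone in its initial state, and the process started from $z+z'$ is dominated by the sum of two independent processes started from $z$ and $z'$. This gives (P1). Property (P2) follows from Condition \ref{c2} and the bound
\begin{equation}\label{volume}
|Z_n|\leq N(2an+1)^d\qquad\PP_\one^w\text{-a.s.}
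\end{equation}

For (P3), set $\psi(z)=\EE_z^v|Z_{|v|}|$. This function is translation invariant, nondecreasing and subadditive. It suffices to prove that
\begin{equation}\label{onestep}
c\,\psi(z)\leq\EE_z^i\psi(Z_1)\leq C\psi(z)\qquad\text{for all }i\in\X\text{ and all }z\leq N,
\end{equation}
with constants independent of $v$. Indeed, taking $z=Z_{|u|}$ and integrating gives $c\,m(uv)\leq m(uiv)\leq Cm(uv)$.

The configuration $Z_1$ is at most $N$ times the sum of the translates of $z$ by the points of $[-a,a]^d$. This gives the upper bound in \eqref{onestep}. For the lower bound, choose $y\in\Z^d$ and an integer $l$ with $\PP(\xi_i(y)\geq1)\geq1/l$. Then $Z_1$ dominates the translate by $y$ of the configuration $z'$ obtained from $z$ by keeping each individual independently with probability $1/l$. Colouring the individuals of $z$ uniformly at random with $l$ colours writes $z$ as a sum of $l$ configurations with the law of $z'$. Hence $\psi(z)\leq l\,\EE\psi(z')\leq l\,\EE_z^i\psi(Z_1)$.

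If $q\not\equiv1$, there is $i_0$ with $\PP(\xi_{i_0}=0)>0$. Choose $z_0\neq0$ with $\PP(\min(N,\xi_{i_0})=z_0)>0$. To get (P4), require that one given individual produce $z_0$ and that the others have no children.
\end{proof}

\subsection{The function $k$}\label{sec:k}

This subsection uses only (P1) and (P2). By (P1) and the Markov property,
\begin{equation}\label{mult}
q(u)q(v)\leq q(uv)\leq q(u),\qquad m(uv)\leq m(u)m(v).
\end{equation}

\begin{lemma}\label{lem:k}
For $\lambda\geq0$ the limit $k(\lambda)$ exists, is positive and does not depend on $i$. For $n\geq1$,
\begin{gather}
\min_i\EE_iq_n^\lambda\leq k(\lambda)^n\leq\max_i\EE_im_n^\lambda,\label{fekete}\\
\max_i\EE_iq_n^\lambda\leq C\min_i\EE_iq_n^\lambda,\qquad\max_i\EE_im_n^\lambda\leq Cn^{d\lambda}k(\lambda)^n.\label{compare}
\end{gather}
The function $K$ is convex and nonincreasing, and it is either identically zero or negative on $(0,\infty)$. Properties {\rm(2)--(4)} of Proposition \ref{criteria} are equivalent.
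\end{lemma}

\begin{proof}
By \eqref{mult} and Condition \ref{c1}, for all $i,j\in\X$,
\[
\EE_iq_n^\lambda\geq\EE_iq_{n+r_0}^\lambda\geq c\,\EE_jq_n^\lambda .
\]
Again by \eqref{mult}, the sequence $\min_i\EE_iq_n^\lambda$ is supermultiplicative and $\max_i\EE_im_n^\lambda$ is submultiplicative. By (P2) their ratio lies between $cn^{-d\lambda}$ and $1$. Fekete's lemma now gives the limit, \eqref{fekete} and \eqref{compare}. Convexity of $K$ follows from H\"older's inequality, and monotonicity from $q_n\leq1$. Since $K(0)=0$, the stated alternative follows.

Property (3) implies (4) by \eqref{fekete} and \eqref{compare}, and it implies (2) by Jensen's inequality. Property (4) implies (3) because $k(1)^n\leq Cn^d\EE_iq_n$. Finally assume (2), and put $\phi(j)=\EE_j\ln m_n$, so that $\nu(\phi)<0$. By \eqref{mult},
\[
\EE_i\ln m_{ln}\leq\sum_{s=0}^{l-1}\bP^{sn}\phi(i),
\]
which is negative for all $i$ when $l$ is large. For such an $l$ and small $\lambda>0$ we get $\max_i\EE_im_{ln}^\lambda<1$. Hence $K(\lambda)<0$, and therefore $K(1)<0$.
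\end{proof}

\subsection{The mean extinction time}

The next inequality replaces the explicit formula for $q_n$ which is available without competition. Its proof adapts Geiger's decomposition along the leftmost surviving line \cite{Ge}.

\begin{lemma}\label{geiger}
Let $B=N(2a+1)^d$. For every word $w$ of length $n$,
\[
m(w)\leq q(w)\prod_{t=1}^n\big(1+B\,q(w_{t+1}\cdots w_n)\big).
\]
\end{lemma}

\begin{proof}
Construct the process on the Ulam--Harris tree. Attach to each potential individual of generation $t-1$ an independent copy of $\xi_{w_t}$, and number its children by a fixed rule. The root is \emph{retained}. Among the children of retained individuals which arrive at a given site at a given time, retain the first $N$ in lexicographic order. The retained individuals form a copy of $(Z_t)_{t\leq n}$.

Call a retained individual \emph{good} if it belongs to generation $n$ or has a retained descendant in generation $n$. Let $H_t$ be the expected number of good individuals in generation $t$. Then $H_0=q(w)$ and $H_n=m(w)$. For a potential individual $v$ of generation $t$, let $E_v$ be the event that $v$ is retained and has a good sibling with a smaller number. Every good individual of generation $t-1$ has exactly one first good child, so
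\[
H_t-H_{t-1}=\sum_v\PP(E_v,\ v\text{ is good}).
\]

Let $\mathcal A_v$ be generated by the variables attached to the individuals other than $v$ and its descendants. Whether $v$, an ancestor of $v$, or an individual to the left of $v$ is retained depends only on these variables. Hence $E_v\in\mathcal A_v$. Given $\mathcal A_v$, the retained descendants of $v$ reproduce as in \eqref{model}, except that individuals to the left of $v$ may reduce the capacity available to them. By monotonicity, $\PP(v\text{ is good}\mid\mathcal A_v)\leq q(w_{t+1}\cdots w_n)$.

On $E_v$ the parent of $v$ is good, and a parent has at most $B$ retained children. Therefore $\sum_v\PP(E_v)\leq BH_{t-1}$, and $H_t\leq H_{t-1}(1+Bq(w_{t+1}\cdots w_n))$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{criteria}]
We have $\EE_i\tau=\sum_{n\geq0}\EE_iq_n$. So (3) implies (1) by Lemma \ref{lem:k}. If (1) holds, then $\EE_\nu\tau<\infty$ by \eqref{compare}. Lemma \ref{geiger}, stationarity and Jensen's inequality give
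\[
\EE_\nu\ln m_n\leq\ln\EE_\nu q_n+B\,\EE_\nu\tau\underset{n\to\infty}{\longrightarrow}-\infty,
\]
which proves (2). The other implications are in Lemma \ref{lem:k}.
\end{proof}

\section{Preliminary results on stationary environments}\label{sec:rigid}

Let $\Omega$ be the set of sequences $\omega\in\X^\Z$ with $\bP(\omega_{t-1},\omega_t)>0$ for all $t$, and let $\Theta$ be the shift. We also write $\PP_\nu$ for the law of the stationary chain on $\Omega$. In this section $\QQ$ is a shift-invariant probability on $\Omega$, not necessarily ergodic, and norms are taken with respect to $\QQ$.

\subsection{Subadditive processes with logarithmic growth}

The first lemma says that a subadditive process with nonnegative mean, which can rise only logarithmically, can also fall only logarithmically.

\begin{lemma}\label{subadd}
Let $A_{s,t}=A_{0,t-s}\circ\Theta^s$, $s<t$, be integrable random variables with $A_{s,t}\leq A_{s,r}+A_{r,t}$ for $s<r<t$. Assume that for some $B,b>0$ and all $n\geq1$,
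\[
\EE_\QQ A_{0,n}\geq0,\qquad\EE_\QQ e^{A_{0,n}}\leq Bn^b .
\]
Then $\|A_{0,n}\|_2\leq C\ln(n+1)$ for all $n\geq1$.
\end{lemma}

\begin{proof}
Markov's inequality gives $\QQ(A_{0,n}\geq x)\leq Bn^be^{-x}$. To bound the lower tail, put
\[
\beta=b+2,\qquad Y_s=\ln\sum_{l\geq1}l^{-\beta}e^{A_{s,s+l}}.
\]
Then $\EE_\QQ e^{Y_s}\leq2B$ and $A_{s,t}\leq\beta\ln(t-s)+Y_s$. Fix $n\geq1$ and $x\geq1$, and let $y=x/(2\beta+2)$. Applying the inequality $\ln r\leq y+re^{-y}$ to $r=t-s$ and to $r=e^{Y_s}$, we get
\begin{equation}\label{gapbound}
A_{s,t}\leq\frac x2+e^{-y}\big(\beta(t-s)+e^{Y_s}\big).
\end{equation}

Let $L>n$. Call $s\in\{0,\dots,L-n\}$ \emph{bad} if $A_{s,s+n}\leq-x$. Let $s_1$ be the first bad time and $s_{l+1}$ the first bad time which is at least $s_l+n$. The number $J$ of times so selected is at least the number of bad times divided by $n$. The complement in $(0,L]$ of the intervals $(s_l,s_l+n]$ consists of at most $J+1$ intervals, with distinct left endpoints. We apply \eqref{gapbound} to each of them and use subadditivity:
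\[
A_{0,L}\leq-xJ+(J+1)\frac x2+e^{-y}\Big(\beta L+\sum_{s=0}^{L-1}e^{Y_s}\Big).
\]
Taking expectations gives
\[
0\leq-\frac x2\,\frac{L-n+1}{n}\,\QQ(A_{0,n}\leq-x)+\frac x2+(\beta+2B)e^{-y}L .
\]
Dividing by $L$ and letting $L\to\infty$, we obtain $\QQ(A_{0,n}\leq-x)\leq Cne^{-x/(2\beta+2)}$. The two tail bounds imply the lemma.
\end{proof}

\subsection{Rigidity of the information function}

For a word $w$ we write $\QQ(w)$ for the probability of the corresponding cylinder. We say that $\QQ$ has \emph{finite energy} if for each $\ell\geq1$ there is $c_\ell>0$ such that
\begin{equation}\label{energy}
\QQ(uwv)\geq c_\ell\,\QQ(uw'v)
\end{equation}
whenever $u,v$ are nonempty, $|w|=|w'|=\ell$, and both $uwv$ and $uw'v$ are admissible. Let $\mathcal F_t=\sigma(\omega_s,s\leq t)$. The information of $\QQ$ relative to the chain is
\[
I_t(\omega)=\ln\frac{\QQ(\omega_t\mid\mathcal F_{t-1})}{\bP(\omega_{t-1},\omega_t)},
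\]
where the conditional law is evaluated at the observed letter. Since $\X$ is finite, $I_t$ has moments of all orders.

\begin{proposition}[Rigidity]\label{rigid}
Assume Condition \ref{c1}, and let $\QQ$ have finite energy. Suppose that for some $\gamma\in\mathbb R$,
\begin{equation}\label{logvar}
\|I_1+\dots+I_n-\gamma n\|_2\leq C\ln(n+1)\qquad\text{for all }n\geq1 .
\end{equation}
Then $\QQ=\PP_\nu$ and $\gamma=0$.
\end{proposition}

Put $g_t=I_t-\gamma$. The proof uses the logarithmic means
\[
F_J=\frac1{H_J}\sum_{n=0}^{J-1}\frac1{2n+1}\sum_{t=-n}^ng_t,\qquad H_J=\sum_{n=0}^{J-1}\frac1{2n+1}.
\]

\begin{lemma}\label{logmean}
Under \eqref{logvar}, we have $\sup_J\|F_J\|_2<\infty$ and $\|F_J\circ\Theta-F_J\|_2\to0$ as $J\to\infty$.
\end{lemma}

\begin{proof}
By the spectral theorem there is a finite measure $\mu$ on $[-\pi,\pi]$ such that $\|\sum_tb_tg_t\|_2^2=\int|\sum_tb_te^{\mathrm it\alpha}|^2\mu(d\alpha)$ for every finitely supported sequence $(b_t)$. Thus \eqref{logvar} reads
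\[
\int\frac{\sin^2(n\alpha/2)}{\sin^2(\alpha/2)}\,\mu(d\alpha)\leq C\ln^2(n+1).
\]
For $|\alpha|\leq\pi$ we have $J^{-1}\sum_{n=1}^J\sin^2(n\alpha/2)\geq c\min(J^2\alpha^2,1)$. To see this when $J|\alpha|\leq2\pi$, use $\sin x\geq2x/\pi$ for the terms with $n|\alpha|\leq\pi$; otherwise use $|\sum_{n=1}^J\cos n\alpha|\leq\pi/|\alpha|$. Averaging over $n\leq J$ therefore gives
\begin{equation}\label{lowfreq}
\int\min(J^2,\alpha^{-2})\,\mu(d\alpha)\leq C\ln^2(J+1).
\end{equation}

The trigonometric polynomial which corresponds to $F_J$ is
\[
\chi_J(\alpha)=\frac1{H_J\sin(\alpha/2)}\sum_{n=0}^{J-1}\frac{\sin((2n+1)\alpha/2)}{2n+1}.
\]
The last sum is a partial sum of the Fourier series of the square wave, so it is bounded uniformly in $J$ and $\alpha$. It is also at most $J|\alpha|/2$ in absolute value. Hence
\[
|\chi_J(\alpha)|\leq CH_J^{-1}\min(J,|\alpha|^{-1}).
\]
Since $H_J\geq c\ln(J+1)$, the first assertion follows from \eqref{lowfreq}. For the second,
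\[
\|F_J\circ\Theta-F_J\|_2^2=\int4\sin^2(\alpha/2)\,|\chi_J(\alpha)|^2\,\mu(d\alpha)\leq CH_J^{-2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{rigid}]
By Lemma \ref{logmean}, a subsequence of $(F_J)$ converges weakly in $L^2(\QQ)$ to a function $F$ with $F\circ\Theta=F$. Fix $\ell\geq1$, and let
\[
\mathcal G=\sigma(\omega_t:t\leq0\text{ or }t>\ell),\qquad\mathcal G_n=\sigma(\omega_t:t\leq0\text{ or }\ell<t\leq n).
\]
The invariant function $F$ belongs to $L^2(\mathcal G)$. Indeed, one can approximate it by a function of finitely many coordinates and then shift these coordinates beyond $\ell$.

For a word $w$ of length $\ell$, let
\[
b(w)=\frac{\bP(\omega_0,w_1)\bP(w_1,w_2)\cdots\bP(w_\ell,\omega_{\ell+1})}{\bP^{\ell+1}(\omega_0,\omega_{\ell+1})}
\]
be the law of the Markov bridge from $\omega_0$ to $\omega_{\ell+1}$. By \eqref{energy} and martingale convergence, for all $n>\ell$ and almost surely,
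\begin{equation}\label{fullsupp}
\QQ(\omega_1\cdots\omega_\ell=w\mid\mathcal G_n)\geq c_\ell|\X|^{-\ell}\qquad\text{whenever }b(w)>0 .
\end{equation}
The same bound holds with $\mathcal G$ in place of $\mathcal G_n$. Consequently the variables
\[
\Lambda_n=\ln\frac{\QQ(\omega_1\cdots\omega_\ell\mid\mathcal G_n)}{b(\omega_1\cdots\omega_\ell)},\qquad n>\ell,
\]
are uniformly bounded. They converge almost surely and in $L^2$ to the variable $\Lambda$ defined in the same way with $\mathcal G$.

For $n>\ell$ the chain rule gives
\[
\sum_{t=1}^nI_t=\ln\QQ(\omega_{\ell+1}\cdots\omega_n\mid\mathcal F_0)+\ln\QQ(\omega_1\cdots\omega_\ell\mid\mathcal G_n)-\sum_{t=1}^n\ln\bP(\omega_{t-1},\omega_t).
\]
Moreover $g_t$ is $\mathcal G$-measurable for $t\leq0$. It follows that
\[
\sum_{t=-n}^ng_t-\Lambda_n\in L^2(\mathcal G)\qquad\text{for all }n>\ell .
\]
We take logarithmic means in $n$, where the terms $n\leq\ell$ are negligible, and pass to the weak limit. As $L^2(\mathcal G)$ is weakly closed, we obtain $F-\Lambda\in L^2(\mathcal G)$. Hence $\Lambda\in L^2(\mathcal G)$.

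This means that, almost surely, the ratio $\QQ(w\mid\mathcal G)/b(w)$ takes the same value for all $w$ in the support of $\QQ(\cdot\mid\mathcal G)$. By \eqref{fullsupp} this support is the support of $b$, so the ratio equals $1$. We have shown that, given $\mathcal G$, the block $\omega_1\cdots\omega_\ell$ is a Markov bridge.

By Condition \ref{c1}, as $\ell\to\infty$ the law of a central window of fixed length under the bridge converges to its law under $\PP_\nu$, uniformly in the endpoints. Since $\QQ$ is shift invariant, $\QQ=\PP_\nu$. Then $I_t=0$, and \eqref{logvar} forces $\gamma=0$.
\end{proof}

\section{Proofs in the subcritical case}\label{sec:sub}

In this section we assume Condition \ref{c1}, properties (P1)--(P4) and $k(1)<1$. We first prove Theorem \ref{strict} and then deduce Theorem \ref{main}.

\subsection{Strict monotonicity}

The construction in the next lemma is the usual construction of an equilibrium state for a subadditive potential; compare Cao, Feng and Huang \cite{CFH}.

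\begin{lemma}\label{equil}
Suppose that $k(\lambda)=k(\lambda')=e^{-\gamma}$ for some $0<\lambda<\lambda'$. Then there is a shift-invariant probability $\QQ$ on $\Omega$, with finite energy, such that
\[
\EE_\QQ I_0\leq\gamma\qquad\text{and}\qquad\EE_\QQ\ln m(\omega_1\cdots\omega_n)\geq0\quad\text{for all }n\geq1 .
\]
\end{lemma}

\begin{proof}
Put $\Phi_L(s)=\EE_\nu m_L^s$. Both $\ln\Phi_L(\lambda)$ and $\ln\Phi_L(\lambda')$ are $-\gamma L+o(L)$. On words of length $L$ consider the probability
\[
\mu_L(x)=\PP_\nu(x)\,m(x)^{\lambda'}/\Phi_L(\lambda').
\]
By (P2) we have $\ln m(x)\leq C\ln(L+1)$. So the relative entropy of $\mu_L$ with respect to $\PP_\nu$ satisfies
\begin{equation}\label{entL}
\mathcal H_L=\lambda'\mu_L(\ln m)-\ln\Phi_L(\lambda')\leq\gamma L+o(L).
\end{equation}
Jensen's inequality gives $\lambda\mu_L(\ln m)-\mathcal H_L\leq\ln\Phi_L(\lambda)$. Together with the equality in \eqref{entL}, this yields
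\begin{equation}\label{meanL}
(\lambda'-\lambda)\,\mu_L(\ln m)\geq\ln\Phi_L(\lambda')-\ln\Phi_L(\lambda)=o(L).
\end{equation}

For $n\leq L$, let $\mu_{L,n}$ be the law of $x_{s+1}\cdots x_{s+n}$, where $x$ has law $\mu_L$ and $s$ is independent and uniform on $\{0,\dots,L-n\}$. Along a subsequence of values of $L$, the laws $\mu_{L,n}$ converge for every $n$. Their limits are the marginals of a shift-invariant probability $\QQ$ on $\Omega$.

\emph{Finite energy.} Replace $\ell$ consecutive interior letters of an admissible word $x$, in such a way that it stays admissible. By (P3), $\mu_L(x)$ changes by a factor which is bounded in terms of $\ell$ only. Summing over the letters outside a window shows that $\mu_{L,n}$ satisfies \eqref{energy} with a constant independent of $L$ and $n$. Hence so does $\QQ$.

\emph{The mean of $\ln m$.} Fix $n$. Cut $x$ into blocks of length $n$ and two shorter end pieces, apply \eqref{mult}, and sum over the $n$ possible offsets. This gives
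\[
n\ln m(x)\leq\sum_{s=0}^{L-n}\ln m(x_{s+1}\cdots x_{s+n})+C_n .
\]
Integrate with respect to $\mu_L$, divide by $L$ and use \eqref{meanL}. In the limit we get $\EE_\QQ\ln m(\omega_1\cdots\omega_n)\geq0$.

\emph{Entropy.} For a probability $\alpha$ on admissible words of length $n\geq2$, put
\[
\eta(\alpha)=\sum_x\alpha(x)\ln\frac{\alpha(x_n\mid x_1\cdots x_{n-1})}{\bP(x_{n-1},x_n)} .
\]
This functional is continuous and convex, because conditional entropy is continuous and concave. By the chain rule, $\mathcal H_L$ is a sum of $L$ nonnegative conditional relative entropies. Since conditioning reduces entropy, the term of index $t\geq n$ is at least the value of $\eta$ at the law of $x_{t-n+1}\cdots x_t$. By convexity, $\mathcal H_L\geq(L-n+1)\eta(\mu_{L,n})$. By \eqref{entL}, the value of $\eta$ at the $n$-th marginal of $\QQ$ is therefore at most $\gamma$. This value converges to $\EE_\QQ I_0$ as $n\to\infty$.
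\end{proof}

\begin{proof}[Proof of Theorem \ref{strict}]
By Lemma \ref{lem:k}, $k$ is nonincreasing and $k(\lambda)<1=k(0)$ for $\lambda>0$. If it is not strictly decreasing, then $k(\lambda)=k(\lambda')=e^{-\gamma}$ for some $0<\lambda<\lambda'$ and some $\gamma>0$. Let $\QQ$ be given by Lemma \ref{equil}, and put
\[
M_{s,t}=\lambda\ln m(\omega_{s+1}\cdots\omega_t),\qquad G_{s,t}=\sum_{r=s+1}^t(I_r-\gamma).
\]
Both $M$ and $M-G$ are subadditive, and by Lemma \ref{equil} both have nonnegative means. By (P2), $e^{M_{0,n}}\leq Cn^{d\lambda}$. Next,
\[
e^{-G_{0,n}}=e^{\gamma n}\,\frac{\bP(\omega_0,\omega_1)\cdots\bP(\omega_{n-1},\omega_n)}{\QQ(\omega_1\cdots\omega_n\mid\mathcal F_0)}.
\]
Hence, by \eqref{compare},
\[
\EE_\QQ\big(e^{M_{0,n}-G_{0,n}}\mid\mathcal F_0\big)\leq e^{\gamma n}\,\EE_{\omega_0}m_n^\lambda\leq Cn^{d\lambda}.
\]
So Lemma \ref{subadd} applies to $M$ and to $M-G$, and it gives $\|G_{0,n}\|_2\leq C\ln(n+1)$. By Proposition \ref{rigid}, $\gamma=0$. This is a contradiction.
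\end{proof}

\subsection{The spectral gap}

Let $\bR$ be the sub-Markov kernel on $\mathbb S$ given by
\[
\bR f(i,z)=\EE_{i,z}\big(f(X_1,Z_1);Z_1\neq0\big),
\]
and put $W(i,z)=|z|$.

\begin{lemma}\label{eigen}
There is a function $h_0$ on $\mathbb S$ with $c\leq h_0\leq W$ and $\bR h_0=k(1)h_0$.
\end{lemma}

\begin{proof}
We have $\bR^nW(i,\one)=\EE_im_n$. By (P1) and Condition \ref{c1}, for all $i,j\in\X$ and $z\neq0$,
\begin{equation}\label{harnack}
\EE_im_n\leq\bR^nW(i,z)\leq|z|\,\EE_im_n,\qquad\EE_im_{n+r_0}\geq c\,\EE_jm_n .
\end{equation}
For $1\leq t<1/k(1)$ put
\[
D_t=\max_i\sum_{n\geq0}t^n\EE_im_n<\infty,\qquad f_t=D_t^{-1}\sum_{n\geq0}t^n\bR^nW .
\]
By \eqref{harnack}, $c\leq f_t\leq W$ with $c$ independent of $t$. Moreover $t\bR f_t=f_t-W/D_t$, and \eqref{fekete} shows that $D_t\to\infty$ as $t\uparrow1/k(1)$. Let $h_0$ be a pointwise limit of $f_t$ along a sequence $t\uparrow1/k(1)$. Since $\bR W<\infty$, dominated convergence gives $\bR h_0=k(1)h_0$.
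\end{proof}

\begin{lemma}\label{drift}
For each integer $p\geq2$ we have $\bR W^p\leq CW^p$, and there is $n_0\geq r_0$ such that
\[
\bR^{n_0}W^p\leq\tfrac12k(1)^{n_0}W^p+C .
\]
\end{lemma}

\begin{proof}
Use (P1) and expand the $p$-th power of the sum of $|z|$ independent copies. The terms with $p$ distinct indices contribute at most $|z|^pm(w)^p$, and there are at most $C|z|^{p-1}$ other terms. By (P2) and \eqref{compare},
\[
\bR^nW^p\leq\big(\max_i\EE_im_n^p\big)W^p+C_nW^{p-1}\leq Cn^{dp}k(p)^nW^p+C_nW^{p-1}.
\]
The case $n=1$ gives the first assertion. By Theorem \ref{strict}, $k(p)<k(1)$. So we can choose $n_0\geq r_0$ with $Cn_0^{dp}k(p)^{n_0}\leq k(1)^{n_0}/4$. Finally $C_{n_0}W^{p-1}\leq k(1)^{n_0}W^p/4+C$.
\end{proof}

Since $k(1)<1$, the second alternative holds in (P4). Let $o=(i_0,z_0)\in\mathbb S$.

\begin{lemma}\label{small}
For all $n\geq r_0$ and $M\geq1$, we have $\inf\{\bR^n(s,o):W(s)\leq M\}>0$.
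\end{lemma}

\begin{proof}
For each $i$, fix an admissible path of $n$ steps from $i$ to $i_0$. Let $1\leq|z|\leq M$. By (P1) and (P2), after the first $n-1$ steps of this path the population is nonempty with probability at least $c$, and its expected size is at most $CM$, where $c$ and $C$ depend on $n$. By Markov's inequality, its size lies in $[1,2CM/c]$ with probability at least $c/2$. It remains to apply (P4) to the last step.
\end{proof}

We shall use Harris' theorem in the following form; see \cite[Theorem 1.2]{HM}. Let $\mathbf Q$ be a Markov kernel on a countable set and let $U\geq0$ satisfy $\mathbf QU\leq U/2+C$. Suppose that, for some state $o$, the function $\mathbf Q(\cdot,o)$ is bounded away from zero on every sublevel set of $U$. Then $\mathbf Q$ has a unique invariant probability $\tilde\pi$, we have $\tilde\pi(U)<\infty$, and $|\mathbf Q^nf-\tilde\pi(f)|\leq Ce^{-cn}(1+U)$ whenever $|f|\leq1+U$.

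\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{eigen}, the kernel $\tilde\bR f=\bR(h_0f)/(k(1)h_0)$ is Markovian. Fix $p\geq2$ and put $U=W^p/h_0\geq W^{p-1}$. Lemma \ref{drift} gives $\tilde\bR U\leq CU$ and $\tilde\bR^{n_0}U\leq U/2+C$. On a sublevel set of $U$ both $W$ and $h_0$ are bounded, so by Lemma \ref{small} the function $\tilde\bR^{n_0}(\cdot,o)$ is bounded away from zero there.

Thus Harris' theorem applies to $\tilde\bR^{n_0}$. By uniqueness, its invariant probability $\tilde\pi$ is also the unique invariant probability of $\tilde\bR$; in particular it does not depend on $p$. Since $\tilde\bR U\leq CU$, the exponential estimate extends from the multiples of $n_0$ to all $n$. Applying it to $f/h_0$, where $|f|\leq W^p$, we get
\[
\big|k(1)^{-n}\bR^nf-h_0\,\tilde\pi(f/h_0)\big|\leq Ce^{-cn}h_0(1+U)\leq Ce^{-cn}W^p .
\]
This is \eqref{spectral}, with
\[
h=\tilde\pi(1/h_0)\,h_0,\qquad\pi(f)=\frac{\tilde\pi(f/h_0)}{\tilde\pi(1/h_0)} .
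\]
The moments of $\pi$ are finite because $\tilde\pi(U)<\infty$ for every $p$. From any state, $\tilde\bR^{r_0}$ gives positive mass to the set of states with environment $j$. By invariance, $\pi(j)>0$. Taking for $f$ the indicator of this set completes the proof.
\end{proof}

\section{Proofs in the case of a large capacity}\label{sec:large}

We assume the hypotheses of Theorem \ref{large}. In this section constants do not depend on $N$, unless the contrary is stated.

We use the exponential change of measure from \cite[Section 3.4]{GLL}. The number $k_\infty(\lambda)$ is the Perron eigenvalue of the matrix $\bP(i,j)e^{\lambda\rho(j)}$. Normalizing this matrix by its positive eigenvector gives a primitive Markov chain, with law $\tilde\PP_i$. For every nonnegative function $Y$ of $X_1,\dots,X_n$,
\begin{equation}\label{tilt}
c\,\EE_iY\leq k_\infty(\lambda)^n\,\tilde\EE_i\big(e^{-\lambda S_n}Y\big)\leq C\,\EE_iY .
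\end{equation}
Under $\tilde\PP_i$ the walk $S$ has drift $K_\infty'(\lambda)$ and asymptotic variance $\sigma^2$. In cases (1) and (2) of the theorem the drift is zero. Then, by Donsker's theorem for finite Markov chains, the rescaled walk converges to $\sigma\mathcal B$, where $\mathcal B$ is a standard Brownian motion.

Put $V_n=\ln N+d\ln(2an+1)$. By \eqref{volume} we have $m_n\leq e^{V_n}q_n$, so \eqref{fekete} gives
\begin{equation}\label{sandwich}
\ln\min_i\EE_iq_n\leq nK_N(1)\leq V_n+\ln\max_i\EE_iq_n .
\end{equation}
For a path $f$ on an interval $I$, let
\[
D^\uparrow_I(f)=\max_{s\leq t}\big(f(t)-f(s)\big),\qquad D_I^\downarrow(f)=\max_{s\leq t}\big(f(s)-f(t)\big),
\]
where $s,t\in I$. Define $D=D^\downarrow$ if $\lambda=0$, $D=D^\uparrow$ if $\lambda=1$, and $D=\max(D^\uparrow,D^\downarrow)$ if $0<\lambda<1$. In the last case $D$ is the oscillation. Let $\kappa=\pi^2/8$ in the first two cases and $\kappa=\pi^2/2$ in the third. For $b>0$,
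\begin{equation}\label{smallball}
\lim_{T\to\infty}\frac1T\ln\PP\big(D_{[0,T]}(\sigma\mathcal B)\leq b\big)=-\frac{\kappa\sigma^2}{b^2}.
\end{equation}
Indeed, Brownian motion stays in an interval of length $l$ with exponential rate $\pi^2/(2l^2)$. This gives the rate for the oscillation. By L\'evy's theorem, $D^\uparrow_{[0,T]}(\mathcal B)$ and $D^\downarrow_{[0,T]}(\mathcal B)$ have the law of $\max_{[0,T]}|\mathcal B|$, which gives the other two.

\begin{lemma}\label{upper}
In cases {\rm(1)} and {\rm(2)}, $\limsup_{N\to\infty}(K_N(1)-K_\infty(\lambda))\ln^2N\leq-\kappa\sigma^2$.
\end{lemma}

\begin{proof}
Let $L=\lfloor\ln N\rfloor$, $n=L^4$ and $V=V_n$, so that $V\sim L$. We reflect the walk in $[0,V]$. Let $x_0=0$, and let $x_t$ be the point of $[0,V]$ nearest to $x_{t-1}+\rho(X_t)$. Then $x_t=S_t+A_t^--A_t^+$, where $A^-$ and $A^+$ are the cumulated corrections at $0$ and at $V$.

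We claim that for $t\leq n$,
\[
q_t\leq e^{-A_t^-},\qquad m_t\leq e^{x_t-A_t^-}.
\]
This follows by induction from $m_t\leq e^{\rho(X_t)}m_{t-1}$, $q_t\leq\min(q_{t-1},m_t)$ and $m_t\leq e^Vq_t$. By \eqref{tilt} and $x_n\geq0$,
\[
\EE_iq_n\leq Ck_\infty(\lambda)^n\,\tilde\EE_i\exp\big(-(1-\lambda)A_n^--\lambda A_n^+\big).
\]

Over any interval $I$, the increment of $A^-$ is at least $(D_I^\downarrow(S)-V)^+$, and the increment of $A^+$ is at least $(D_I^\uparrow(S)-V)^+$. So the increment of $(1-\lambda)A^-+\lambda A^+$ is at least $c(D_I(S)-V)^+$. Fix an integer $T$ and cut $[0,n]$ into blocks of length $TL^2$. By the Markov property,
\[
\EE_iq_n\leq Ck_\infty(\lambda)^n\Big(\max_j\tilde\EE_j\exp\big(-c(D_{[0,TL^2]}(S)-V)^+\big)\Big)^{\lfloor L^2/T\rfloor}.
\]
By Donsker's theorem, the upper limit of the maximum as $N\to\infty$ is at most $\PP(D_{[0,T]}(\sigma\mathcal B)\leq1)$. Insert this in \eqref{sandwich}, note that $L^2V/n\to0$, and let $T\to\infty$ using \eqref{smallball}.
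\end{proof}

\begin{lemma}\label{quenched}
Let $0<b<1$. There is $c_0>0$ such that the following hold whenever $n\geq2$ and $n^3N^{b-1}\leq c_0$.
\begin{enumerate}
\item If $D^\uparrow_{[0,n]}(S)\leq b\ln N$, then $q_n\geq\frac12e^{S_n-V_n}$.
\item If $D^\downarrow_{[0,n]}(S)\leq b\ln N$, then $q_n\geq1/(2N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We condition on the environment. Let $Y_t$ be the total number of children of generation $t-1$, before the capacity is imposed. Then $\min(N,Y_t)\leq|Z_t|\leq Y_t$.

(1) The variable $Y_t$ is dominated by the size of the process without competition. The classical formula for the second moment of that process gives
\[
\EE Y_t^2\leq e^{S_t}\Big(1+C\sum_{s=0}^{t-1}e^{S_t-S_s}\Big)\leq CnN^be^{S_t}.
\]
Since $Y_t-|Z_t|\leq(Y_t-N)^+\leq Y_t^2/N$, we get $m_t\geq e^{\rho(X_t)}m_{t-1}-CnN^{b-1}e^{S_t}$. Hence $e^{-S_n}m_n\geq1-Cn^2N^{b-1}\geq1/2$, and we conclude by $q_n\geq e^{-V_n}m_n$.

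(2) Start with $N$ individuals at the origin, and put
\[
y_t=(1-1/n)^t\,N\exp\big(S_t-\max_{0\leq s\leq t}S_s\big).
\]
For $1\leq t\leq n$ we have $N^{1-b}/4\leq y_t\leq N$ and $y_t\leq(1-1/n)e^{\rho(X_t)}y_{t-1}$. Given the past, if $|Z_{t-1}|\geq y_{t-1}$, then Chebyshev's inequality shows that $Y_t\geq y_t$ with probability at least $1-Cn^2N^{b-1}$. In that case $|Z_t|\geq y_t$. So the population survives up to time $n$ with probability at least $1-Cn^3N^{b-1}\geq1/2$. By (P1) this probability is at most $Nq_n$.
\end{proof}

\begin{lemma}\label{lower}
In cases {\rm(1)} and {\rm(2)}, $\liminf_{N\to\infty}(K_N(1)-K_\infty(\lambda))\ln^2N\geq-\kappa\sigma^2$.
\end{lemma}

\begin{proof}
Let again $L=\lfloor\ln N\rfloor$ and $n=L^4$. Fix $0<b<1$ and let $E=\{D_{[0,n]}(S)\leq bL\}$. For large $N$, Lemma \ref{quenched} shows that $q_n\geq e^{\lambda S_n-CL}$ on $E$. Here we use its second part if $\lambda=0$ and its first part otherwise; when $0<\lambda<1$ we also use that $|S_n|\leq L$ on $E$. By \eqref{tilt},
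\begin{equation}\label{lowE}
\EE_iq_n\geq c\,e^{-CL}k_\infty(\lambda)^n\,\tilde\PP_i(E).
\end{equation}

We estimate $\tilde\PP_i(E)$ by the block method of Mogulskii \cite{Mo}. Fix a small $\eps>0$ and an integer $T$, and put $b'=b-2\eps$. Cut time into blocks of length $(T+1)L^2$. For the block starting at $s$, let $f(t)=(S_{s+tL^2}-S_s)/L$ for $0\leq t\leq T+1$, interpolated linearly.

If $D=D^\uparrow$, we require in each block that
\[
D^\uparrow_{[0,T]}(f)<b',\qquad D^\uparrow_{[T,T+1]}(f)<\eps,\qquad f(T+1)<f(T)-1 .
\]
By induction, the height of $S$ above its running minimum is then below $\eps L$ at the end of each block, and below $bL$ at all times. The case $D=D^\downarrow$ is symmetric. If $D$ is the oscillation, we require that $\max|f|<b'/2$, and that $f(T+1)$ lie in $(0,\eps)$ when $S_s\leq0$ and in $(-\eps,0)$ when $S_s>0$. Then $|S|$ is below $\eps L$ at the end of each block, and below $bL/2$ at all times.

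In each case $E$ occurs if the requirements are met in all blocks which intersect $[0,n]$. Each requirement defines an open set of paths. Its probability for $\sigma\mathcal B$ is $\exp(-\kappa\sigma^2T/b'^2+o(T))$ as $T\to\infty$. In the first two cases this follows from \eqref{smallball} and the independence of increments; in the third it follows from the eigenfunction expansion of the heat kernel of an interval. By Donsker's theorem and the Markov property, and then letting $T\to\infty$,
\[
\liminf_{N\to\infty}L^{-2}\ln\min_i\tilde\PP_i(E)\geq-\kappa\sigma^2/b'^2 .
\]
Combine this with \eqref{lowE} and \eqref{sandwich}, and let $\eps\to0$ and $b\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
Fix a finite $N$. Since $m_n\leq\min(e^{S_n},e^{V_n})$,
\[
\EE_\nu\ln m_n\leq nK_\infty'(0)-\EE_\nu(S_n-V_n)^+ .
\]
If $K_\infty'(0)<0$, the right side is negative. If $K_\infty'(0)=0$, it is negative for large $n$ by the central limit theorem. So the process is subcritical by Proposition \ref{criteria}.

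Assertions (1) and (2) follow from Lemmas \ref{upper} and \ref{lower}. In case (3) we have $\lambda=1$, and $m_n\leq e^{S_n}$ gives $K_N(1)\leq K_\infty(1)$. Choose $\theta>0$ with $k_\infty(1+\theta)\leq k_\infty(1)$. Then $\tilde\EE_ie^{\theta(S_t-S_s)}\leq C$ for all $s\leq t$, and therefore
\[
\tilde\PP_i\big(D^\uparrow_{[0,n]}(S)>\tfrac12\ln N\big)\leq Cn^2N^{-\theta/2}.
\]
Take $n=\lfloor N^\eps\rfloor$ with $\eps<\min(\theta/4,1/6)$. For large $N$, Lemma \ref{quenched} with $b=1/2$ and \eqref{tilt} give $\EE_iq_n\geq ce^{-V_n}k_\infty(1)^n$. By \eqref{sandwich}, $K_\infty(1)-K_N(1)\leq(V_n+C)/n\leq CN^{-\eps/2}$.
\end{proof}

\section{Proofs in the case of the contact process}\label{sec:contact}

We have to check (P1)--(P4). We use the graphical representation, with infection arrows and recovery marks. Let $\bar\beta=\max\beta$ and $\bar\delta=\max\delta$, and measure distances in the $\ell^1$ norm. Counting paths of arrows shows that, starting from one site, the expected number of infected sites at time $n$ and at distance more than $R$ is at most
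\begin{equation}\label{paths}
\sum_{l>R}(2d\bar\beta n)^l/l!\,.
\end{equation}

Only (P3) requires a new argument, because the infection can travel arbitrarily far in one unit of time. For a finite set $A\subset\Z^d$, let $A^i$ be the infected set after one unit of time in environment $i$, starting from $A$. We write $A-B=\{y-y':y\in A,\ y'\in B\}$.

\begin{lemma}\label{vitali}
There is $C$ such that $\EE|A^i-B|\leq C\,\EE|A^j-B|$ for all $i,j\in\X$ and all finite $A,B\subset\Z^d$.
\end{lemma}

\begin{proof}
For $x\in A-B$, let $M(x)=|A\cap(x+B)|$ be the number of representations $x=y-y'$. Let $r(x)$ be the largest integer $r\geq1$ with $r^r\leq M(x)$. For $t>0$, let $U_t$ be the union over $x\in A-B$ of the lattice balls with centre $x$ and radius $t\,r(x)$.

\emph{Upper bound.} Choose an integer $t$ so large that
\[
\sum_{l>tr}(2d\bar\beta)^l/l!\leq(r+1)^{-(r+1)}\qquad\text{for all }r\geq1 .
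\]
A point of $(A^i-B)\setminus U_t$ has the form $y''-y'$, where $y'\in B$ and $y''$ is infected from some $y\in A$ at distance more than $t\,r(y-y')$. By \eqref{paths}, the expected number of such points is at most
\[
\sum_{x\in A-B}M(x)(r(x)+1)^{-(r(x)+1)}\leq|A-B|\leq|U_t| .
\]
Hence $\EE|A^i-B|\leq2|U_t|$.

\emph{Lower bound.} Let $x\in A-B$ and $r=r(x)$, and let $x'$ be at distance at most $r/2$ from $x$. If some $y\in A\cap(x+B)$ infects $y+x'-x$, then $x'\in A^j-B$. For each such $y$ fix a shortest path from $y$ to $y+x'-x$. Consider the event that, during the unit of time, its sites carry no recovery mark and its edges carry arrows in the right order. This event has probability at least $c^{r+1}r^{-r/2}$.

We can select at least $r^r(2r+1)^{-d}$ points of $A\cap(x+B)$ at mutual distances greater than $r$. Their paths are disjoint, so the corresponding events are independent. Since $\inf_{r\geq1}r^{r/2}c^{r+1}(2r+1)^{-d}>0$, the probability that $x'\in A^j-B$ is bounded below by a positive constant. Hence $\EE|A^j-B|\geq c|U_{1/2}|$.

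\emph{Covering.} As in Vitali's lemma, go through the balls forming $U_{1/2}$ in order of decreasing radius, and keep each one which is disjoint from those already kept. Every ball forming $U_t$ is then contained in the ball with centre $x$ and radius $(t+1)r(x)$, for some kept centre $x$. Therefore $|U_t|\leq C|U_{1/2}|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{contact}]
The lower bound in (P1) is the monotonicity of the contact process. For the upper bound, give each initially infected site its own colour, and each colour its own independent graphical representation. Suppress infections of sites which are already infected. The union of the colours is a contact process, and each colour is contained in the contact process built from its own representation.

For (P2), note that $q(w)\geq e^{-\bar\delta n}$ when $|w|=n$. For $R=Cn$ with $C$ large, the sum \eqref{paths} is at most $e^{-\bar\delta n}$. Hence $m(w)\leq(2Cn+1)^dq(w)+q(w)$. All moments are finite, by comparison with a Yule process.

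For (P3), let $A$ be the infected set at the end of the word $u$. Let $B$ be the set of sites, at the beginning of the word $v$, from which an infection path leads to the origin at the end of $v$. These sets are almost surely finite. They are independent of each other and of the unit of time between $u$ and $v$. The analogous set for the target $x$ has the law of $x+B$, so
\[
m(uiv)=\sum_{x\in\Z^d}\PP\big(A^i\cap(x+B)\neq\emptyset\big)=\EE|A^i-B| .
\]
Thus (P3) follows from Lemma \ref{vitali}, applied conditionally on $A$ and $B$.

If $\bar\delta=0$, then $q\equiv1$. Otherwise choose $i_0$ with $\delta(i_0)>0$. Require that, during one unit of time, no arrow leave the initially infected sites and all but one of them recover. This gives (P4) with $z_0=\one$.

Section \ref{sec:k} and Section \ref{sec:sub} use only translation invariance and (P1)--(P4). Hence they apply to the contact process, which proves the theorem.
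\end{proof}

\end{document}
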